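\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\RR}{\mathcal R}
\newcommand{\head}[1]{\par\vspace{0.15in}\noindent{\bf #1}\ }
\newcommand{\pf}{\par\vspace{0.08in}\noindent{\em Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\vspace{0.1in}}

\begin{document}
\title{The Exact Range of Oscillation for a Discontinuous Vector Field Modeling Glacial Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} \ Walsh, Widiasih, Hahn and McGehee described the glacial cycles by a three-dimensional Filippov system, and found an attracting periodic orbit when the rate constant $\eps$ of the ice line is sufficiently small. For their parameter values we replace the smallness assumption by the exact condition. An attracting periodic orbit made of one glacial advance and one retreat exists if and only if $0<\eps<\eps^*=1.396\ldots$, where $\eps^*$ is determined by an explicit cubic equation. As $\eps$ increases to $\eps^*$ the oscillation collapses onto a fold--fold point of the discontinuity boundary.

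\section{Introduction}

Periodic orbits of nonlinear Filippov systems \cite{fil} in three dimensions are usually found by perturbation, either from a singular limit or from a degenerate point of the discontinuity boundary. Such arguments seldom tell how far the orbit persists. Here we answer that question for a model of the ice ages.

The model descends from Budyko's energy balance equation \cite{bud}, by way of Widiasih's ice line equation \cite{esther} and its reduction to the plane by McGehee and Widiasih \cite{mw}. Walsh, Widiasih, Hahn and McGehee \cite{wwhm} distinguished the snow line from the edge of the ice sheet, and let the mass balance of the ice switch the climate between advance and retreat. Their main result \cite[Theorem 5.6]{wwhm} provides an attracting periodic orbit when the rate constant $\eps$ of the ice line lies below an unspecified number $\hat\eps$. Their analysis also assumes $\eps<12/35$ throughout, which keeps the two curves of tangency apart. They observed numerically that the orbit survives at $\eps=0.3$, and asked whether it originates in a Hopf bifurcation or in a fused focus.

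The later results known to us are also perturbative. The singular perturbation argument was carried over to diffusive heat transport by Walsh and Widiasih \cite{ww}, and to asymmetric hemispheres by Nadeau, Walsh and Widiasih \cite{nww}. The birth of small cycles at a degenerate fold--fold point was studied by Cristiano et al.\ \cite{cpfp}, \cite{cpct}. Closest to the present work, Makarenkov and Widiasih \cite{makwid} gave a local bifurcation theorem of this kind for the glacial model, and applied it with the two critical temperatures nearly equal.

We keep the parameter values of \cite{wwhm} and treat every $\eps>0$. We prove that an attracting periodic orbit with one advance and one retreat exists for all $\eps<\eps^*=1.396\ldots$, a range more than four times as long as the one considered in \cite{wwhm}. For $\eps\geq\eps^*$ there is no periodic orbit of this type, stable or not. At $\eps^*$ the oscillation ends in a fold--fold point, the three-dimensional counterpart of a fused focus. We do not prove that the orbit is unique.

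The section map is the one introduced in \cite{wwhm}, but we do not show that it contracts. We compute its fixed point index by continuation in $\eps$, and prove that a cycle can be unstable only through a real multiplier greater than or equal to one. Stability then follows from the index. The idea of reading stability from the index is borrowed from Ortega's work on the Duffing equation \cite{ortega}. No numerical integration is used: every decimal below comes from evaluating explicit rational functions.

Section 2 recalls the model and puts it in a convenient form. Section 3 contains the analysis, ending with the main result, Theorem 3.10. The last section lists some questions left open.

\section{The temperature--snow line--ice line model}

\subsection{Model equations}

The variables are a temperature $w\in\mathbb R$, the snow line $\eta\in[0,1]$ and the ice line $\xi\in[0,1]$. They satisfy
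\begin{equation}\label{model}
\dot w=-\tau(w-F(\eta)),\qquad \dot\eta=\rho(w-G_\pm(\eta)),\qquad \dot\xi=\eps\,(b_\pm(\eta-\xi)-a(1-\eta)),
\end{equation}
where the subscript is the sign of $b(\eta-\xi)-a(1-\eta)$. The minus sign gives the {\em advance} and the plus sign the {\em retreat}. On the plane $\Sigma$ separating the two regimes, Filippov's convention applies. The values in \cite[Table 1]{wwhm}, which we use throughout, are
$$\tau=1,\quad \rho=0.1,\quad a=1.05,\quad b_-=1.5,\quad b=1.75,\quad b_+=5,\quad T_c^-=-5.5,\quad T_c^+=-10$$
and, with $L=343/4.94$,
$$F(\eta)=-\tfrac{20.21}{1.9}+0.48L\left(\eta-\tfrac12-0.241(\eta^3-\eta)\right),\qquad G_\pm(\eta)=0.12773L(3\eta^2-1)+T_c^\pm.$$

Introduce the variables
$$u=1-\eta,\qquad p=\rho(G_-(\eta)-w),\qquad v=\tfrac{b}{a+b}(1-\xi),\qquad s=u-v.$$
Then $\Sigma=\{s=0\}$, and we use $(u,p)$ as coordinates on $\Sigma$. Put $D=\rho(T_c^--T_c^+)=0.45$ and
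\begin{align*}
H(u)&=\rho\,(G_--F)(1-u)\approx0.621028-3.594834u+5.070220u^2-0.803203u^3,\\
g(u)&=1+\rho\, G_\pm'(1-u)=1+c(1-u),\qquad c\approx5.321221.
\end{align*}
System \eqref{model} becomes
\begin{equation}\label{sys}
\dot u=U,\qquad \dot p=h-g(u)U,\qquad \dot v=V:=\mu u+\lambda s,
\end{equation}
with the following meaning of the symbols.
\begin{center}
\begin{tabular}{|l|cccc|}\hline
 & $U$ & $h$ & $\lambda$ & $\mu$\\ \hline
advance ($s>0$) & $p$ & $H(u)$ & $\lambda_-=3\eps/2$ & $\mu_-=3\eps/32$\\
retreat ($s<0$) & $p-D$ & $H(u)-D$ & $\lambda_+=5\eps$ & $-m=-39\eps/32$\\ \hline
\end{tabular}
\end{center}
Note that $\lambda_-=16\mu_-$, $m=13\mu_-$ and $\lambda_+>4.1m$.

\subsection{Equilibria and the fold--fold point}

The function $H$ is convex on $[0,1]$, and $H(1/2)<0$. Let $u_+<u^*<u_-$ be the solutions in $(0,1/2)$ of
$$H(u_+)=D,\qquad H(u^*)=p^*:=D/14,\qquad H(u_-)=0.$$
One finds $u_+\approx0.0513$, \ $0.2455<u^*<0.2456$ and $0.274<u_-<0.2742$. The $(u,p)$-equations have a hyperbolic sink at ${\bf Z}_-=(u_-,0)$ in the advance, and at ${\bf Z}_+=(u_+,D)$ in the retreat. These correspond to the virtual sinks of \cite{wwhm}.

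Both vector fields are tangent to $\Sigma$ where $p=\mu_-u$ and $D-p=mu$, that is, at the fold--fold point $(12/(35\eps),\,p^*)$. This point lies on the $w$-nullcline $p=H(u)$, with $u<1/2$, exactly when $\eps$ equals
\begin{equation}\label{star}
\eps^*=\frac{12}{35\,u^*}=1.396\ldots.
\end{equation}
We denote the point by ${\bf x}^*$ in that case. Its original coordinates are $(w,\eta,\xi)\approx(0.45,0.754,0.607)$. The value $m^*$ of $m$ at $\eps^*$ lies in $(1.701,1.703)$. For $\eps\leq\eps^*$ we have $\mu_-<0.131$ and $\lambda_-<2.1$.

The following elementary bounds will be used freely. On $I=[u_+,u_-]$, with $\delta=u_--u$,
$$4.86<g<6.05,\qquad g+H'>2.96,\qquad H''>8.8,\qquad 0.99+8.8\,\delta<-H'<3.09.$$
At particular points,
\begin{gather*}
0.133<H(0.18)<0.134,\qquad |H'(0.18)|>1.84,\qquad 1.249<|H'(u^*)|<1.252,\\
g(0.18)<5.37,\qquad g(1/6)<5.44.
\end{gather*}
Finally, the function $M(u)=(D-H(u))/u$ is concave on $I$, with its maximum between $0.189$ and $0.190$, and
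$$M<1.761\ \mbox{ on } I,\qquad M>1.64\ \mbox{ on }[1/6,u_-],\qquad M(u^*)=m^*.$$

\section{Model analysis}

\subsection{The shape of a cycle}

\head{Definition 3.1} A {\em cycle} is a periodic solution of \eqref{model} consisting of two arcs of positive duration: an orbit segment of the advance field in $\{s\geq0\}$, followed by an orbit segment of the retreat field in $\{s\leq0\}$. It is a {\em small-cap cycle} if $\eta>1/2$ along it.

\vspace{0.1in}
The orbit found in \cite{wwhm} is a small-cap cycle. The definition allows tangencies with $\Sigma$. We write $(u_0,p_0)$ and $(u_1,p_1)$ for the points of $\Sigma$ at which the advance begins and ends. The sign of $\dot s=U-\mu u$ at these points gives
\begin{equation}\label{ends}
p_0\geq\mu_-u_0,\qquad p_1\leq\mu_-u_1,\qquad D-p_1\geq mu_1,\qquad D-p_0\leq mu_0.
\end{equation}
When a single arc is discussed, time runs over $[0,T]$, and the subscripts ``in'' and ``out'' refer to $t=0$ and $t=T$. Where $U\neq0$ we set
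$$\nu=h/U,\qquad r=g-\nu,\qquad k=-H'-cU,\qquad q=|U|/u.$$
From \eqref{sys},
\begin{equation}\label{ric}
\dot U=-rU,\qquad dp/du=-r,\qquad \dot r=k-\nu r,\qquad (rU)^{\textstyle\cdot}=(k-gr)U.
\end{equation}

\head{Proposition 3.2} If $\eps\geq\eps^*$, every cycle is a small-cap cycle. For any $\eps>0$, a small-cap cycle has the following properties.

(i) $u_+<u_0<u_1<u_-$, \ $H(u_0)<p_0<D$ \ and \ $0<p_1<H(u_1)$.

(ii) $U$, $h$ and $V$ are positive on the advance and negative on the retreat.

(iii) On both arcs $0<r<g$, and $r>g-1$ at $t=0$.

(iv) If the advance and the retreat are written as graphs $p=p_-(u)$ and $p=p_+(u)$, then $p_-<p_+$ on $(u_0,u_1)$.

(v) On the advance, $p<\int_u^{u_-}(g-1)$, and $p$ is a convex function of time.

\pf Let $f(u)=-\rho F(1-u)$, so that $f'=g+H'-1>0$ on $[0,1]$. Put $y=-\rho w$ and $Y=f(u)-y=H(u)-p=h-U$. In both regimes $\dot y=Y$ and $\dot Y=f'U-Y$. On any cycle $u$ is nonconstant and $y(t)=\int_0^\infty e^{-t'}f(u(t-t'))\,dt'$, so
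\begin{equation}\label{ybd}
f(\min u)<y<f(\max u).
\end{equation}
Thus $Y>0$ where $u$ is maximal. If a one-sided value of $U$ vanished there, the corresponding value of $\ddot u$ would be $Y>0$, which is impossible. Hence $U$ jumps there from a positive to a negative value, which can only happen at the end of the advance. So $\max u=u_1$, \ $0<p_1<D$ and $p_1<H(u_1)$. Likewise $\min u=u_0$, \ $0<p_0<D$ and $p_0>H(u_0)$.

If $\eps\geq\eps^*$, then \eqref{ends} gives $u_1<D/m^*<1/2$. For any small-cap cycle, $H(u_1)>0$ and $H(u_0)<D$ now yield (i), and with it the sign of $h$. The velocity $U$ starts with the sign of $h$, and $\dot U=h$ at a zero of $U$, so $U$ has no zero. The sign of $V$ is clear from \eqref{sys}. This proves (ii).

By (ii) we have $\nu>0$, and by (i) we have $\nu_{\rm in}<1$. At a zero of $r$, \ $|U|=|h|/g<0.1$, whence $\dot r=k>0$. This proves (iii).

On either arc $dY/du=f'>0$ at a zero of $Y$. So $Y$, as a function of $u$, changes sign once, from negative to positive. With subscripts indicating the arc,
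$$(p_+-p_-)'=-Y_+/|U_+|-Y_-/U_-,$$
which is positive at $u_0$. Suppose the graphs met at an interior point $u'$, where then $Y_+=Y_-$. If this common value is nonnegative, $p_+-p_-$ decreases strictly on $[u',u_1]$. If it is negative, $p_+-p_-$ increases strictly on $[u_0,u']$. Both are impossible, since $p_+=p_-$ at $u_0$ and $u_1$. This proves (iv).

By \eqref{ybd}, $p<H(u)-f(u)+f(u_-)=\int_u^{u_-}(g-1)$. On the advance $\ddot p=CU$, where $C=gr-k$ is positive at $t=0$ by (iii). At a zero of $C$ we would have $r=k/g<0.64$ and $\dot r=r^2$, and so
$$\dot C=gr^2+(H''-2cr)U>0.$$
Hence $C$ stays positive, proving (v). \epf

On an arc of a small-cap cycle put
$$\varphi=|U|-|\mu|u=u(q-|\mu|).$$
Then $\varphi=\frac{d}{dt}|s|+\lambda|s|$, and $s$ vanishes at both ends. So for every $C^1$ weight $\omega$,
\begin{equation}\label{weight}
\int_0^T\omega\varphi\,dt=\int_0^T(\lambda\omega-\dot\omega)|s|\,dt;\qquad\mbox{in particular}\quad\int_0^Te^{\lambda t}\varphi\,dt=0.
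\end{equation}

\subsection{Crossing the discontinuity boundary}

Define
$$R=U+ur,\qquad \Pi=h+uk,\qquad \alpha(t)=\exp\Big(-\int_0^t\nu\Big).$$
By \eqref{ric},
\begin{equation}\label{Req}
\dot q=-qR/u,\qquad \dot R=\Pi-\nu R,\qquad (R/\alpha)^{\textstyle\cdot}=\Pi/\alpha.
\end{equation}

\head{Proposition 3.3} Let $\eps\leq\eps^*$. On each arc of a small-cap cycle $\Pi>0$ and $R>0$, and $q$ decreases strictly, with $q_{\rm in}>|\mu|>q_{\rm out}$. The cycle meets $\Sigma$ only at its two switching points, and at each of them both vector fields cross $\Sigma$ transversally in the same direction. Moreover $u_1>0.18$, and $k>-r/8$ on the advance.

\pf Since $r>0$, we have $H(u_1)<g(u_1)p_1<0.131\,u_1g(u_1)$. For $u_1\leq0.18$ the left side exceeds $0.133$ and the right side is below $0.127$. So $u_1>0.18$.

Consider the advance. Where $u\leq0.18$, we have $k>1.84-cD>-0.56$ and $H/u>0.73$. Where $u\geq0.18$, we have $\delta<0.095$, and Proposition 3.2(v) gives $cU<22\delta$. There $k>0.99-13.2\delta$ and $H/u>3.6\delta$. In both cases $k>-0.56$ and $\Pi/u=k+H/u>0$. If $k<0$, then by the convexity of $H$,
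$$\nu<cH/|H'|\leq c\,\delta=g(u)-g(u_-),$$
so $r>4.86$. Hence $k>-r/8$ everywhere. Clearly $R>0$.

On the retreat,
$$\Pi/u=|H'|+c|U|-M>8.8\,\delta+5.3|U|-0.78.$$
This is positive if $\delta\geq0.09$. Otherwise $u>0.18$, and $0<r<g<5.37$ up to the time in question. As $p_1<0.037$, we obtain both
$$|U|>(D-H)/g>0.058\qquad\mbox{and}\qquad|U|>0.413-5.37\,\delta.$$
The first bound gives $\Pi>0$ for $\delta\geq0.06$, and the second does so for $\delta\leq0.06$. Also $R_{\rm in}>3.86\,u_1-D>0$, so $R>0$ by \eqref{Req}.

Thus $q$ decreases strictly on each arc. By \eqref{weight}, $\varphi$ changes sign exactly once, in the interior of the arc. The remaining claims follow from $e^{\lambda t}|s|=\int_0^te^{\lambda t'}\varphi\,dt'$. \epf

\head{Proposition 3.4} Let $\Gamma_i$ be small-cap cycles for parameters $\eps_i\to\eps\in(0,\eps^*]$. Along a subsequence, either $\Gamma_i$ converges to a small-cap cycle for $\eps$, or else $\eps=\eps^*$, the cycles shrink to ${\bf x}^*$, and their periods tend to zero.

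\pf On each arc $|\dot v|\geq|\mu|u_+$, and $v$ changes by $u_1-u_0<1$. So the durations are bounded. The switching points are bounded too, and we may assume that all these data converge. If both limiting durations are positive, the limit is a cycle with $u\in I$.

If one duration tends to zero, so does $u_1-u_0$, and hence so does the other duration. The cycles then shrink to a point $(u,p)\in\Sigma$. By \eqref{ends} and Proposition 3.2(i), it satisfies $p=\mu_-u$, \ $D-p=mu$ and $p=H(u)$. Thus $p=p^*$, $u=u^*$ and $\eps=\eps^*$. \epf

\subsection{The section map and its multipliers}

Let $\mathcal O$ be the set of pairs $(\eps,{\bf z})\in(0,\eps^*)\times\Sigma$ for which the solution starting at ${\bf z}$ performs an advance and then a retreat, with $0<u<1/2$, each arc meeting $\Sigma$ only at its ends, and transversally. Let $\RR_\eps({\bf z})$ be the final point. The set $\mathcal O$ is open, and $\RR$ is real analytic on it by the implicit function theorem. By Proposition 3.3, the fixed points of $\RR_\eps$ are exactly the starting points of small-cap cycles. (The constraint on $\xi$ holds automatically, since $v$ is monotone on each arc.)

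Fix such a cycle. Along one arc take $u$ as the independent variable, so that $dp/du=h/U-g$ and $dv/du=\kappa:=V/U>0$. The variations $P$ of $p$ and $W$ of $v$ at fixed $u$ satisfy
$$\dot P=-\nu P,\qquad \dot W=-\lambda W-\kappa P.$$
At an end of the arc, a vector $(du,dp)$ tangent to $\Sigma$ corresponds to
$$P=dp+ru\zeta,\qquad W=(1-\kappa)u\zeta,\qquad\mbox{where }\zeta=du/u.$$
Put $\Xi=e^{\lambda t}(\kappa u-v)$. Since $\dot\kappa=\lambda+\mu-\lambda\kappa+r\kappa$,
$$\dot\Xi=e^{\lambda t}\kappa R>0.$$
At the ends $\kappa=|\mu|/q$ and $e^{\lambda t}W=-\Xi\zeta$. Therefore $\Xi_{\rm in}<0<\Xi_{\rm out}$, and
$$P_{\rm out}=\alpha(T)P_{\rm in},\qquad\zeta_{\rm out}=AP_{\rm in}-E\zeta_{\rm in},$$
with the positive coefficients
\begin{equation}\label{AE}
A=\frac1{\Xi_{\rm out}}\int_0^Te^{\lambda t}\kappa\alpha\,dt,\qquad
E=\frac{|\Xi_{\rm in}|}{\Xi_{\rm out}}=\frac{q_{\rm out}}{q_{\rm in}}\cdot\frac{\varphi(0)}{e^{\lambda T}|\varphi(T)|}.
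\end{equation}
By \eqref{Req}, $R\geq\alpha R_{\rm in}$. Integrating $\dot\Xi$ thus gives
\begin{equation}\label{Abd}
A\leq(1+E)/R_{\rm in}.
\end{equation}

At the switch that starts an arc, $\zeta$ is unchanged and $P$ increases by $j\zeta$, where $j$ is the jump of $ur$. Labeling the advance by $-$ and the retreat by $+$, we have
$$j_-=\frac{u_0D\,(p_0-H(u_0))}{p_0(D-p_0)}>0,\qquad j_+=\frac{u_1D\,(H(u_1)-p_1)}{p_1(D-p_1)}>0.$$
Write $\alpha_\pm$ for the values of $\alpha(T)$, and set $K_\pm=j_\pm A_\pm-E_\pm$. In the coordinates $(P,\zeta)$ at the end of the retreat, the derivative of $\RR_\eps$ is
\begin{equation}\label{J}
J=\begin{bmatrix}\alpha_+&\alpha_+j_+\\A_+&K_+\end{bmatrix}\begin{bmatrix}\alpha_-&\alpha_-j_-\\A_-&K_-\end{bmatrix}.
\end{equation}

\head{Proposition 3.5} At every fixed point of $\RR_\eps$, \ $0<\det J<1$.

\pf We have $\det J=\alpha_+E_+\alpha_-E_-$ and $0<\alpha_\pm<1$. So it suffices to show $\alpha(T)E^2\leq1$ on each arc. The function
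$$\Omega=e^{\lambda t}\cdot e^{\lambda t}|V|\cdot(R/\alpha)\cdot q^{-2}$$
is increasing, by Proposition 3.3 and because $(e^{\lambda t}V)^{\textstyle\cdot}=(\lambda+\mu)e^{\lambda t}U$. Since $v/u=1$ at both ends,
$$0=\int_0^T\frac{|U|}{u^2}(\kappa u-v)\,dt=\int_0^T\frac{\Xi\,\dot\Xi}{\alpha\,\Omega}\,dt.$$
Let $t_*$ be the zero of $\Xi$. Then
$$\tfrac12\Xi_{\rm in}^2\leq\Omega(t_*)\int_0^{t_*}\frac{|\Xi|\dot\Xi}{\alpha\,\Omega}\,dt=\Omega(t_*)\int_{t_*}^T\frac{\Xi\,\dot\Xi}{\alpha\,\Omega}\,dt\leq\frac{\Xi_{\rm out}^2}{2\alpha(T)},$$
as required. \epf

Our next goal is to rule out multipliers less than or equal to $-1$. This requires better bounds on $E_\pm$.

\head{Lemma 3.6} Let $\sigma\geq2\ell>0$, and let $\psi\in C^1[0,T]$ satisfy $\psi(0)>0>\psi(T)$ and $\int_0^Te^{\ell t}\psi\,dt=0$. If $e^{\sigma t}\dot\psi$ is nonincreasing, then
$$\psi(0)\leq\frac{\sigma-\ell}{\ell}\,e^{\ell T}|\psi(T)|.$$

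\pf Let $\phi=e^{\ell t}\psi-\ell\int_0^te^{\ell t'}\psi\,dt'$. This function runs from $\psi(0)$ to $e^{\ell T}\psi(T)$, and satisfies $\dot\phi=e^{\ell t}\dot\psi$ and $\int_0^Te^{-\ell t}\phi\,dt=0$. Put $z_T=e^{-(\sigma-\ell)T}$, \ $z=e^{-(\sigma-\ell)t}-z_T$ and $\vartheta=\ell/(\sigma-\ell)\leq1$. As a function of $z\in[0,1-z_T]$, $\phi$ is concave, changes sign once from negative to positive, and has $\int\phi\,(z+z_T)^{\vartheta-1}dz=0$.

The ratio $z^{\vartheta-1}/(z+z_T)^{\vartheta-1}$ is nonincreasing, so $\int\phi\,z^{\vartheta-1}dz\leq0$. The same holds with $\phi$ replaced by its chord, which lies below it. Evaluating that integral gives $\psi(0)+e^{\ell T}\psi(T)/\vartheta\leq0$. \epf

\head{Proposition 3.7} At every fixed point of $\RR_\eps$, \ $\operatorname{tr}J>-1$.

\pf {\em Step 1: the advance.} Here $-\dot\varphi=(r+\mu_-)U$. With $\sigma=g(u_0)+0.3$, equations \eqref{ric} give
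$$(-e^{\sigma t}\dot\varphi)^{\textstyle\cdot}=e^{\sigma t}U\left[k+(\sigma-g-\mu_-)r+\sigma\mu_-\right]>0,$$
because $k>-r/8$. Since $\sigma>2\lambda_-$, Lemma 3.6 and \eqref{AE} yield
\begin{equation}\label{Em}
E_-\leq\frac{q^-_{\rm out}}{q^-_{\rm in}}\cdot\frac{g(u_0)+0.3-\lambda_-}{\lambda_-}.
\end{equation}

{\em Step 2: the retreat.} Here $R>0$ and $\Pi>0$ mean $r>q$ and $k>\nu q$. Take $\psi=e^{mt}\varphi$ and $\ell=\lambda_+-m$. Then $-\dot\psi=e^{mt}N$, where
$$N=(r-2m)|U|+m^2u=u\left[(r-q)q+(q-m)^2\right]>0,$$
$$\dot N+gN=u\left[q(k-2m\nu)+m^2(g-q)\right]>u\nu(q-m)^2\geq0.$$
So Lemma 3.6 applies with $\sigma=\max\{6.05-m,\,2\ell\}$. We have $q^+_{\rm out}<m<q^+_{\rm in}$, and $q^+_{\rm in}>1.64-m/13$ by \eqref{ends}. Therefore
$$E_+<\max\left\{1,\ \frac{6.05-4.1m}{3.1\,(1.64-m/13)}\right\}.$$
In particular $E_+<1.2$ always, and $E_+<1$ if $m\geq0.3$.

{\em Step 3: bounds on $K_\pm$.} Let $\theta_\pm=j_\pm/R^\pm_{\rm in}$. By \eqref{Abd},
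\begin{equation}\label{K}
-E_\pm<K_\pm\leq\theta_\pm+(\theta_\pm-1)E_\pm.
\end{equation}
From the definition of $R$ we get $j_-=R^-_{\rm in}-R^+_{\rm out}-D$, and $R^-_{\rm in}<D+6.05u_-<2.12$. Hence $K_-\leq\theta_-<0.79$.

Put $n=H(u_1)/p_1-1$ and $x=D-p_1\in[0.413,0.45]$. Then $0<n<g(u_1)-1<4.37$ and $j_+=u_1nD/x$. The tangent line of $H$ at $u^*$ shows that $D-H(u_1)\leq0.112+1.25u_1$. Consequently
$$\frac{xR^+_{\rm in}}{u_1}=g(u_1)x-(D-H(u_1))-\frac{x^2}{u_1}\geq(6.32-5.33u_1)x-0.112-1.25u_1-\frac{x^2}{u_1}.$$
The right side is concave in each of $u_1$ and $x$ separately, and exceeds $0.92$ at the four corners of $[0.18,0.275]\times[0.413,0.45]$. So $\theta_+<0.49n$, and \eqref{K} gives
\begin{equation}\label{Kp}
K_+<3.52;\qquad K_+\leq\max\{0.49n,\ 0.98n-1\}\quad\mbox{if }m\geq0.3.
\end{equation}

{\em Step 4: conclusion.} By \eqref{J}, $\operatorname{tr}J>K_+K_-$, so we may assume $K_+$ and $K_-$ have opposite signs. If $K_+<0<K_-$, the product exceeds $-1.2\cdot0.79>-1$. If $K_-<0<K_+$, it is enough to prove $E_-K_+<1$. Write $\lambda=\lambda_-$, so that $m=13\lambda/16$. Recall that $q^-_{\rm out}<\lambda/16$, and that $q^-_{\rm in}\geq D/u_0-m$ by \eqref{ends}.

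Suppose $u_0\leq1/6$. Since $\lambda<2.1$, inequality \eqref{Em} gives
$$E_-<\frac{6.35-\lambda}{43.2-13\lambda}<0.27,$$
and $0.27\cdot3.52<1$.

Suppose $u_0>1/6$. Then $g<5.44$ on the cycle and $M(u_0)>1.64$. So $m>q^+_{\rm out}>M(u_0)/g(u_0)>0.3$, and both parts of \eqref{Kp} apply. With $H_i=H(u_i)$,
$$H_0-H_1+np_1<p_0-p_1<5.44\,(u_1-u_0)<5.5\,(H_0-H_1).$$
It follows that $H_0>(1+1.22n)p_1$, and so $H_0/u_0>(1+1.22n)\,q^-_{\rm out}$. Now $q^-_{\rm in}$ is at least $H_0/u_0$, and also at least
$$D/u_0-m=H_0/u_0+M(u_0)-m>H_0/u_0+\tfrac{13}{16}(2-\lambda).$$
Hence \eqref{Em} gives
$$E_-<\frac{5.74-\lambda}{\lambda(1+1.22n)+13\max\{2-\lambda,0\}}.$$
This expression is monotone in $\lambda$ on $[0,2]$ and decreasing for $\lambda\geq2$, so only $\lambda=0$ and $\lambda=2$ need to be checked. There the required inequalities are $5.74K_+<26$ and $3.74K_+<2+2.44n$. Both follow from \eqref{Kp} and $n<4.37$. \epf

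\subsection{Absence of cycles beyond the threshold}

\head{Proposition 3.8} If $\eps\geq\eps^*$, system \eqref{model} has no cycle.

\pf Suppose there is one. By Proposition 3.2 it is a small-cap cycle. Let $\Delta=u_1-u_0$. For a function $\Phi$ on the advance, let $\widehat\Phi$, $\ov\Phi$ and $\langle\Phi\rangle$ be its means with respect to $du$, $dt$ and $e^{\lambda_-t}dt$. We compare these three means.

{\em Step 1: two inequalities from the retreat.} The weight $\omega=|U|$ is decreasing, so \eqref{weight} gives $\int_{u_0}^{u_1}(D-p_+-mu)\,du\geq0$. By Proposition 3.2(iv),
\begin{equation}\label{n1}
\widehat p+m\widehat u<D.
\end{equation}
The number $\beta=\Delta^{-1}\int_{u_0}^{u_1}\nu\,du$ is the same for the two arcs, because $\int_{u_0}^{u_1} r\,du=p_0-p_1$ on both. Thus $\int_0^T|h|\,dt=\beta\Delta$ on each arc, and in particular $\ov H=\beta\,\ov p$.

Next take $\omega=M(u)$ on the retreat. It increases in time only where $M'<0$, and there concavity gives $M>1.64$ and $|M'|<3$. As $|U|<D$, we get $\dot\omega<\omega<\lambda_+\omega$. So \eqref{weight} and Jensen's inequality give
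\begin{equation}\label{n2}
m\beta\leq\widehat M\leq M(\widehat u),\qquad\mbox{whence}\quad\beta<1.036.
\end{equation}

{\em Step 2: comparison of means.} Let $[\,\cdot\,]$ be either of the two time means. Its density $\varpi$ with respect to $du$ is strictly increasing, since $p$ decreases along the advance. Hence $S(u)=\int_{u_0}^u(\Delta^{-1}-\varpi)$ is concave, zero at $u_0$ and $u_1$, and positive in between. Integration by parts gives
$$[\Phi]-\widehat\Phi=\int_{u_0}^{u_1}\frac{d\Phi}{du}\,S\,du.$$
In particular $[u]-\widehat u=\int S\,du>0$. A nonnegative concave function is at most twice its mean, so $\int\nu S\,du\leq2\beta\int S\,du$. We apply this to $\Phi=p$ and to $\Phi=H-p$, whose derivatives are $\nu-g$ and $g+H'-\nu$. The result is
\begin{equation}\label{n3}
\widehat p-[p]\geq2.78\,([u]-\widehat u),\qquad\widehat H-\widehat p\leq\ov H-\ov p=(\beta-1)\ov p.
\end{equation}

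We claim that $m\leq M(\widehat u)$. For $\beta\geq1$ this follows from \eqref{n2}. For $\beta<1$, \eqref{n3} gives $\widehat p\geq\widehat H\geq H(\widehat u)$, and the claim follows from \eqref{n1}. Thus $m<1.761$ and $\lambda_-<2.17$.

Since $m<2.78$, inequalities \eqref{n3} and \eqref{n1} imply $\langle p\rangle+m\langle u\rangle<D$. By \eqref{weight}, $\langle p\rangle=\mu_-\langle u\rangle=m\langle u\rangle/13$. Therefore
\begin{equation}\label{n4}
\langle p\rangle<p^*,\qquad\widehat u<\langle u\rangle<u^*.
\end{equation}

{\em Step 3: convexity in time.} Let $d=\ov u-\widehat u>0$. Write $\lambda=\lambda_-$, let $T$ be the duration of the advance, and put
$$\Lambda(t)=\frac{1+\lambda(t-T/2)}{T}-\frac{\lambda e^{\lambda t}}{e^{\lambda T}-1}.$$
Since $p=\dot u$, integration by parts gives $\int_0^Tp\Lambda\,dt=\ov p-\lambda d-\langle p\rangle$. The function $\Lambda$ is strictly concave, has integral zero, and takes equal values at $0$ and $T$. So it has two interior zeros and is positive exactly between them. Moreover, with $z=\lambda T/2$,
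$$\int_0^Tt\Lambda\,dt=\frac T2\left(\frac z3+\frac1z-\coth z\right)\geq0.$$
Let $l$ be the decreasing affine function agreeing with $p$ at the zeros of $\Lambda$. Then $\int l\Lambda\,dt\leq0$, and $(p-l)\Lambda\leq0$ by Proposition 3.2(v). Hence $\int p\Lambda\,dt\leq0$, and by \eqref{n4},
\begin{equation}\label{n5}
B:=\ov p-p^*<2.17\,d.
\end{equation}

{\em Step 4: contradiction.} Let $X=u^*-\widehat u>0$. From \eqref{n1}, \eqref{n3}, $m\geq m^*$ and $D=p^*+m^*u^*$,
\begin{equation}\label{n6}
B+2.78\,d<m^*X<1.703\,X.
\end{equation}
We have $-M'(u^*)/m^*=(1-|H'(u^*)|/m^*)/u^*<1.09$. So \eqref{n2} and the concavity of $M$ give $\beta\leq1+\chi$, where $\chi=\min\{0.036,\,1.09X\}$. By the convexity of $H$,
$$(1+\chi)(p^*+B)\geq\ov H\geq p^*+1.249\,X-1.252\,d.$$
As $\chi p^*<0.036X$, it follows that $1.213X\leq(1+\chi)B+1.252\,d$. Substituting in \eqref{n6} and using \eqref{n5},
$$2.78\,d<\big(1.404(1+\chi)-1\big)B+1.758\,d<(0.455\cdot2.17+1.758)\,d<2.75\,d.$$
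This is impossible. \epf

\subsection{Existence of an attracting cycle up to the threshold}

We use the following standard properties of the fixed point index in the plane \cite[Chapter VII, \S5]{dold}. The index is defined for a continuous map on an open set with compact fixed point set, is additive, and is invariant under topological conjugacy. It equals $1$ for a map sending a closed disc into its interior. At a fixed point with derivative $J$ it equals the sign of $\det({\rm Id}-J)$, when this is nonzero. It is constant in a continuous family of maps, defined on a relatively open subset of $[\eps_1,\eps_2]\times\mathbb R^2$, whose total fixed point set is compact.

\head{Proposition 3.9} For every $\eps\in(0,\eps^*)$, the fixed point set of $\RR_\eps$ is compact and has index $1$.

\pf By Propositions 3.3 and 3.4, the fixed points lying over any compact subinterval of $(0,\eps^*)$ form a compact subset of $\mathcal O$. So the index does not depend on $\eps$, and we compute it for small $\eps$, using the singular limit considered in \cite{wwhm}.

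The $(u,p)$-equations do not involve $\eps$. The advance orbit of ${\bf Z}_+$ enters the positively invariant region $\{0<p<H(u),\ u_+<u<u_-\}$ and converges to ${\bf Z}_-$, with $u$ increasing. Similarly, the retreat orbit of ${\bf Z}_-$ converges to ${\bf Z}_+$ through the region $H(u)<p<D$. Let $\mathcal D_\pm\subset\Sigma$ be small closed discs centered at ${\bf Z}_\pm$. Advance orbits starting in $\mathcal D_+$ then converge to ${\bf Z}_-$ at a uniform exponential rate. They satisfy $0<u<1/2$ and $u(t)-u(0)\geq c_1\min\{t,1\}$, while $|\dot v|\leq c_2\eps$. Here $c_1,c_2>0$ do not depend on $\eps$.

For small $\eps$ it follows that $s>0$ for $0<t<c_1/(c_2\eps)$. At later times $(u,p)$ lies in the interior of $\mathcal D_-$ and $|U|<\mu_-u$, so $\dot s<0$ at any zero of $s$. A zero exists, because $s\to-u_-/16$ under the advance field. Thus the advance carries $\mathcal D_+$ transversally into the interior of $\mathcal D_-$. In the same way the retreat carries $\mathcal D_-$ into the interior of $\mathcal D_+$. So $\RR_\eps$ has index $1$ on $\mathcal D_+$.

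Finally, every small-cap cycle has $0<D-p_0\leq mu_0$ and $0<D-H(u_0)<6.05(D-p_0)$. Hence all fixed points lie in the interior of $\mathcal D_+$ when $\eps$ is small. \epf

\head{Theorem 3.10} Let the parameters be those of Section 2.1, and let $\eps^*=1.396\ldots$ be given by \eqref{star}.

(i) For every $\eps\in(0,\eps^*)$, system \eqref{model} has an orbitally asymptotically stable small-cap cycle. It crosses $\Sigma$ transversally, twice per period.

(ii) For $\eps\geq\eps^*$, system \eqref{model} has no cycle.

(iii) As $\eps$ increases to $\eps^*$, all small-cap cycles shrink to the fold--fold point ${\bf x}^*$, and their periods tend to zero.

\pf Part (ii) is Proposition 3.8. Part (iii) follows from (ii) and Proposition 3.4.

For (i), fix $\eps<\eps^*$. Filippov solutions near a transversally crossing cycle are unique and depend continuously on their initial points. It is therefore enough to find an asymptotically stable fixed point of $\RR=\RR_\eps$.

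By Propositions 3.5 and 3.7, nonreal eigenvalues and negative eigenvalues of $J$ lie inside the unit circle. If both eigenvalues at some fixed point lie inside it, we are done. So assume that at every fixed point the eigenvalues satisfy $0<\sigma_2<1\leq\sigma_1$.

Then ${\rm Id}-J$ has rank at least one. Near each fixed point, the fixed point set is thus the zero set of an analytic function on an analytic arc, so it is either a single point or the whole arc. By compactness, the fixed point set is a finite disjoint union of points and embedded circles.

Each circle has index zero. Indeed, ${\rm Id}-J$ annihilates the tangent to the circle, and hence not the normal. In a tubular neighborhood with normal coordinate $\varsigma$ we can thus write ${\bf z}-\RR({\bf z})=\varsigma\,{\bf e}({\bf z})$, with ${\bf e}$ continuous and nowhere zero. This field has the same winding number along the two boundary curves, and the index is the difference of these numbers.

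Fixed points with $\sigma_1>1$ have index $-1$. By Proposition 3.9, there is therefore an isolated fixed point with $\sigma_1=1$ and positive index. By the center manifold reduction principle \cite[Section 5.1]{kuz}, $\RR$ is locally topologically conjugate there to
$$(z_1,z_2)\mapsto(\Psi(z_1),\sigma_2z_2),$$
where $\Psi$, the restriction to a center manifold, is increasing and has $0$ as an isolated fixed point. The index equals that of $\Psi$. Since it is positive, $z_1-\Psi(z_1)$ has the sign of $z_1$ near $0$. Hence $0$ is asymptotically stable for $\Psi$, and the fixed point is asymptotically stable for $\RR$. \epf

\section{Conclusion}

The glacial oscillation of \cite{wwhm} does not depend on a slowly moving ice line. An attracting cycle exists for every $\eps$ below $\eps^*$, including the values $0.003$, $0.03$ and $0.3$ simulated there, and the bound cannot be raised. For $\eps>12/35$ the curves of tangency intersect in the strip $0<\eta<1$, but by Proposition 3.3 the small-cap cycles never touch them.

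The theorem also bears on the question of origin raised in \cite{wwhm}. As $\eps$ varies, small-cap cycles undergo no grazing, sliding, period-doubling or torus bifurcation. They end at the fold--fold point ${\bf x}^*$, where neither vector field vanishes. In this family the mechanism is thus of fused focus type rather than a classical Hopf bifurcation.

Three questions remain open. First, we have not excluded a multiplier equal to or greater than one. By Proposition 3.9, uniqueness of the small-cap cycle would follow from the inequality $\operatorname{tr}J<1+\det J$ at all fixed points. Second, Theorem 3.10(ii) does not address periodic orbits that slide or that switch more than twice per period. Third, our estimates use the parameter values of Section 2.1, and we do not know for which other values the fold--fold point marks the exact end of the oscillation.

\end{document}
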